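\documentclass[12pt, onecolumn, letterpaper]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\CSS}{CSS}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Quantum Locally Recoverable Codes \\ with Optimal Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum locally recoverable code (qLRC) with locality $r$ can restore any erased qudit from $r$ other qudits. Golowich and Guruswami, and later Sharma, Ramkumar and Tamo, built qLRCs from good polynomials, with distance guarantees that miss the known upper bounds by an amount linear in the length $n$. In this paper, we determine the largest minimum distance of a CSS qLRC for every $r\ge2$, every length divisible by $r+1$, and every dimension. An explicit construction attains this distance, and a variant comes within $o(n)$ of it over fields of size at most $n$. The matching upper bound is the Singleton-like bound previously known for disjoint recovery groups. We prove it for arbitrary recovery sets, both for CSS codes and for all quantum codes whose dimension is at least twice their distance. Some such hypothesis is necessary: for large $r$ and every rate up to $1/100$, we use expander graphs to obtain qLRCs that exceed the bound. The same method shows that the largest asymptotic relative distance of a qLRC is $\frac12-\frac{1+o(1)}{4r}$ as $r$ grows.
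\end{abstract}

\section{Introduction}
Locally recoverable codes (LRCs) let a storage system rebuild a lost symbol from at most $r$ surviving symbols. For classical codes whose length is divisible by $r+1$, the cost of this property is known exactly. Gopalan \emph{et al.} \cite{Gopalan} proved a Singleton-like bound on the minimum distance, and Tamo and Barg \cite{TB} attained it using good polynomials.

The quantum version of the problem was posed by Golowich and Guruswami \cite{GG}. They proved one Singleton-like bound for all quantum LRCs (qLRCs) and a stronger one for codes with disjoint recovery groups, and they adapted a family of Tamo--Barg codes to the CSS framework. Sharma, Ramkumar and Tamo \cite{SRT} extended the construction to all good polynomials, and the distance analysis to those arising from affine groups. They left open the construction of qLRCs with optimal distance for general parameters. There are two gaps to close here. The distance guarantees lie well below both upper bounds, and it was not known which upper bound, if either, is the right one when recovery sets may overlap.

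Our work closes both gaps for CSS codes. Let $n=u(r+1)$ with $r\geq 2$, let $0<\kappa\le u(r-1)$, and put
\begin{equation}\label{eq:opt}
\delta^*=\delta^*(n,\kappa,r)=h+\left\lfloor\frac{h}{r-1}\right\rfloor+2,
\qquad\text{where } h=\left\lfloor\frac{u(r-1)-\kappa}{2}\right\rfloor .
\end{equation}
For every integer $\kappa$ in this range, we construct a CSS code of length $n$, dimension $\kappa$, locality $r$ and distance $\delta^*$ (Corollary~\ref{cor:exact}). For fixed $r$, its alphabet has size $O(n^{r-1})$. Distance $\delta^*-o(n)$ is possible with an alphabet of size at most $n$. We then prove that no CSS code with locality $r$ has distance above $\delta^*$, and that the same holds for every quantum code with $\kappa\ge n/2+1$ (Theorem~\ref{thm:converse}). For long codes, rate $\sqrt2-1$ suffices.

It is natural to expect $\delta^*$ to be an upper bound for all quantum codes at all rates. We show that this is false. For large $r$, overlapping recovery sets give a strictly better tradeoff at every rate up to $1/100$ (Theorem~\ref{thm:beat}). At very low rates, it is the weaker bound of \cite{GG} that is tight to first order in $1/r$ (Theorem~\ref{thm:zero}).

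Section~\ref{sec:prelim} contains the definitions and a review of earlier results. We give the construction in Section~\ref{sec:constr} and the matching upper bounds in Section~\ref{sec:bounds}. The codes that exceed $\delta^*$ appear in Section~\ref{sec:expander}, and Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\ldots,n\}$ and $x^+=\max\{x,0\}$. Vectors are set in bold, and $\wt$ is the Hamming weight. For a linear code $\cC\subseteq\F_q^n$ and $E\subseteq[n]$, let $\cC(E)$ be the subcode of words supported in $E$. By duality,
\begin{equation}\label{eq:short}
\dim\cC(E)=|E|-\dim\cC^\perp+\dim\cC^\perp([n]\setminus E).
\end{equation}
As in \cite{SRT}, we assume that $r+1$ divides $n$. Throughout, $r\ge2$, $u=n/(r+1)$ and $s=r-1$.

\subsection{Quantum Locally Recoverable Codes}
An $[[n,\kappa,\delta]]_q$ code is a subspace of $(\mathbb{C}^q)^{\otimes n}$ of dimension $q^\kappa>1$, where $\delta$ is the largest integer such that any $\delta-1$ erasures can be corrected. We call $\kappa$ the dimension of the code and $\kappa/n$ its rate. The quantum Singleton bound states that $\kappa\le n-2(\delta-1)$.

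\begin{defi}[qLRC \cite{GG}]\label{def:qlrc}
A quantum code has locality $r$ if, for every $i\in[n]$, there are a recovery set $I_i\subseteq[n]\setminus\{i\}$ with $|I_i|\le r$ and a channel from the qudits $I_i$ to the qudits $I_i\cup\{i\}$ that restores every code state after qudit $i$ is erased. We call $I_i\cup\{i\}$ a recovery group.
\end{defi}

\begin{prop}[CSS Construction \cite{Ketkar,GG}]\label{prop:css}
Linear codes $\cC_1,\cC_2\subseteq\F_q^n$ with $\cC_1^\perp\subsetneq\cC_2$ define an $[[n,\kappa,\delta]]_q$ code $\CSS(\cC_1,\cC_2)$, where $\kappa=\dim\cC_2-\dim\cC_1^\perp$ and $\delta$ is the least weight in $(\cC_1\setminus\cC_2^\perp)\cup(\cC_2\setminus\cC_1^\perp)$. This code has locality $r$ if, for each $i$, there are words of $\cC_1^\perp$ and of $\cC_2^\perp$ that are both nonzero at $i$ and whose supports together have at most $r+1$ elements.
\end{prop}

The term \emph{CSS code} always refers to a code of this form, with one field symbol per qudit.

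\subsection{Prior Work on qLRCs}
Write $e=\delta-1$. It is shown in \cite{GG} that every qLRC satisfies
\begin{equation}\label{eq:GG}
\kappa\le n'-\left\lfloor\frac{n'}{r+1}\right\rfloor,\qquad\text{where } n'=n-2e-\left\lfloor\frac{n-e}{r+1}\right\rfloor .
\end{equation}
If the recovery groups partition $[n]$ into sets of size $r+1$, then the stronger bound
\begin{equation}\label{eq:disjoint}
\kappa\le K(e):=us-2\left(e-\left\lceil\frac er\right\rceil\right)
\end{equation}
holds; see \cite{GG} and \cite[Theorem~2.10]{GKT}. For fixed $r$, the two bounds differ by $\Omega(n)$. The function $K$ is nonincreasing, and \eqref{eq:opt} gives $K(\delta^*-1)=us-2h\ge\kappa$ and $K(\delta^*)=us-2h-2$. Hence \eqref{eq:disjoint} is equivalent to $\delta\le\delta^*$, and
\begin{equation}\label{eq:Kstar}
\kappa-2\le K(\delta^*)<\kappa .
\end{equation}
Further bounds for CSS codes appear in \cite{Luo}. Ma and Shi \cite{MS} treat overlapping groups and several local erasures; for one erasure, their general bound reduces to \eqref{eq:GG}.

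The main distance bound of \cite{SRT} applies to codes with $q\ge n$ and reads
\begin{equation}\label{eq:SRT}
\delta\ge n\left(1-\frac1{2p}-\sqrt{\frac1{4p^2}+\frac{p-1}{p}\cdot\frac{\ell-1}{n}}\right),
\end{equation}
where $p$ is the least prime factor of $r+1$ and $\ell=\frac n2+\frac{r+1}{2(r-1)}\kappa+O(r)$. At rate $R$, the explicit folded codes of \cite{GG} have relative distance $\frac{1-R}2-O(1/\sqrt r)$ over alphabets of size $n^{O(r^2)}$, and the random codes of \cite{GG} reach $\frac{1-R}{2}-O(1/r)$. Both families are extended to several local erasures in \cite{GKT}.

Many optimal pure qLRCs are known (see \cite{Luo} and the references in \cite{MS}), but purity forces $\delta\le r+1$. Impure codes can exceed the bounds for pure codes \cite{GHMM}, and impure families that are optimal for \eqref{eq:disjoint} are given in \cite{MS,LLLL}. For one local erasure, these families have $r=2$, or $r=3$ and $\delta=6$. For $r=2$, and under a stronger notion of locality, \cite{MS} also reduces linear stabilizer codes to the disjoint case.

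\section{Constructions}\label{sec:constr}
The codes of \cite{GG,SRT} contain one local check on each recovery group, and adding multiples of these checks to a word may lower its weight. We therefore measure each group by a rank that such additions do not change. To this end we concatenate an $[[r+1,r-1,2]]$ code with a nested pair of codes in the sum-rank metric. The analogous concatenation for classical LRCs is due to Mart\'inez-Pe\~nas and Kschischang \cite{MPK}. Our outer codes are linearized Reed--Solomon codes \cite{MP} and, more generally, instances of the linearized algebraic geometry codes of Berardini and Caruso \cite{BC}, whose duals are studied in \cite{BCD}. We prove the properties that we need directly.

Let $\K=\F_{q_0}$ with $q_0\ge3$, and let $q=q_0^s$. Fix $\bm a,\bm b\in(\K^*)^{r+1}$ with $\bm a\cdot\bm b=0$. The spaces $\bm b^\perp/\langle\bm a\rangle$ and $\bm a^\perp/\langle\bm b\rangle$ have dimension $s$ and are dual to each other. Choose vectors $\bm x_1,\ldots,\bm x_s\in\bm b^\perp$ and $\bm x'_1,\ldots,\bm x'_s\in\bm a^\perp$ over $\K$ that represent dual bases. Choose also trace-dual bases $(\theta_l)$ and $(\theta'_l)$ of $\F_q$ over $\K$, and set
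$$
\bm v_i=\sum_{l=1}^s\theta_l^{q_0^i}\bm x_l,\qquad \bm v'_i=\sum_{l=1}^s(\theta'_l)^{q_0^i}\bm x'_l\qquad(0\le i<s).
$$
Trace duality says that the matrix $(\theta_l^{q_0^i})$ is the inverse transpose of $((\theta'_l)^{q_0^i})$. Thus $\bm v_i\cdot\bm v'_{k}$ is $1$ if $i=k$ and $0$ otherwise. Over $\F_q$, the vectors $\bm a,\bm v_0,\ldots,\bm v_{s-1}$ form a basis of $\bm b^\perp$, and $\bm b,\bm v'_0,\ldots,\bm v'_{s-1}$ form a basis of $\bm a^\perp$.

Split $[n]$ into $u$ blocks of size $r+1$. Let $\mathcal A\subseteq\F_q^n$ consist of the words that are a multiple of $\bm a$ on every block, and define $\mathcal B$ in the same way from $\bm b$. Finally, put $N_i(x)=x^{(q_0^i-1)/(q_0-1)}$, so that $N_s$ is the norm from $\F_q$ onto $\K$. We use the language of function fields \cite{Sti}; the case $F=\K(y)$ already gives the optimal codes.

\begin{construction}\label{constr}
Let $F/\K$ be a function field of genus $\mathfrak g$ with distinct rational places $P_\infty,P_1,\ldots,P_u$. Let $y\in F$ have pole divisor $mP_\infty$, where $m\geq 1$ is coprime to $s$, and suppose that $y(P_j)\ne0$ for all $j\in[u]$. Set
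$$\gamma=s\mathfrak g+\tfrac12(s-1)(m-1),$$
and choose $\alpha_j\in\F_q^*$ with $N_s(\alpha_j)=y(P_j)$. For a divisor $A$ of $F$, let $L(A)$ be its Riemann--Roch space in the constant field extension $F\F_q$. For a tuple $f=(f_0,\ldots,f_{s-1})$ of functions in $F\F_q$ without poles at $P_1,\ldots,P_u$, let
$$
\ev(f)=\Big(\sum_{i=0}^{s-1}f_i(P_j)N_i(\alpha_j)\bm v_i\Big)_{j\in[u]}\in\F_q^n .
$$
For an integer $k$, write $k_i=\lfloor(k-im)/s\rfloor$ and define
$$
\cE_k=\mathcal A+\{\ev(f): f_i\in L(k_iP_\infty)\text{ for }0\le i<s\}.
$$
Given an integer $1\le\kappa\le us-2\gamma$, take $h$ as in \eqref{eq:opt}, put $\ell=us-h+\gamma-1$, and let
$$\cC_1=\cE_{\ell-\kappa}^\perp,\qquad \cC_2=\cE_\ell .$$
\end{construction}

The next lemma takes the place of counting the roots of a polynomial. Its proof, in Appendix~\ref{app:rank}, is the reduced norm argument of \cite{BC} written out for our setting.

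\begin{lemma}\label{lem:rank}
Let $\epsilon\in\{1,-1\}$, and let $A$ be a divisor of $F$ whose support avoids $P_1,\ldots,P_u$. Suppose that $f\ne0$ and that $f_i^sy^{\epsilon i}\in L(A)$ for all $i$. Then the $\K$-linear maps
$$
\phi_j:\F_q\to\F_q,\qquad\phi_j(x)=\sum_{i=0}^{s-1}f_i(P_j)N_i(\alpha_j^\epsilon)x^{q_0^i},
$$
satisfy $\sum_{j=1}^u\rank\phi_j\ge us-\deg A$.
\end{lemma}

\begin{theorem}\label{thm:constr}
The code $\CSS(\cC_1,\cC_2)$ of Construction~\ref{constr} has length $n$, dimension $\kappa$, alphabet size $q_0^{r-1}$, locality $r$, and minimum distance at least $\delta^*-2\gamma$.
\end{theorem}

\begin{proof}
The spaces $\cE_k$ increase with $k$, so $\cC_1^\perp\subseteq\cC_2$. We have $\mathcal A\subseteq\cC_1^\perp$ and $\mathcal B\subseteq\cC_2^\perp$, and locality follows from Proposition~\ref{prop:css}. Put $\rho=h-\gamma+1\ge1$. Since $\delta^*=h+1+\lceil(h+1)/s\rceil$, we have $\rho+\lceil\rho/s\rceil\ge\delta^*-2\gamma$. For the distance, it is thus enough to show that every word of $\cC_2\setminus\mathcal A$ or $\cC_1\setminus\mathcal B$ has weight at least $\rho+\lceil\rho/s\rceil$.

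First, let $\bm c\in\ev(f)+\mathcal A$, where $f\ne0$ is a tuple from the definition of $\cE_\ell$. Then $f_i^sy^i\in L(\ell P_\infty)$, and Lemma~\ref{lem:rank} with $\epsilon=1$ gives $\sum_j\rank\phi_j\ge us-\ell=\rho$. The $j$th block $\bm c_j$ of $\bm c$ satisfies $\bm c_j\cdot\bm x'_l=\phi_j(\theta_l)$ for all $l$. Hence the image of $\phi_j$ lies in the $\K$-span of the entries of $\bm c_j$. If $\phi_j\ne0$, then $\bm c_j\neq\bm 0$, and $\bm c_j\cdot\bm b=0$ is a nontrivial $\K$-linear relation among its nonzero entries. Therefore $\wt(\bm c_j)\ge\rank\phi_j+1$. Each rank is at most $s$, so at least $\lceil\rho/s\rceil$ of the maps are nonzero, and $\wt(\bm c)\ge\rho+\lceil\rho/s\rceil$.

Next, we describe $\cC_1=\cE_k^\perp$, where $k=\ell-\kappa\ge h+\gamma-1$. Modulo $\mathcal B$, every word of $\mathcal A^\perp$ has a unique expression
$$
\Big(\sum_{i=0}^{s-1}c_{ij}N_i(\alpha_j^{-1})\bm v'_i\Big)_{j\in[u]},
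$$
and its inner product with $\ev(f)$ is $\sum_{i,j}c_{ij}f_i(P_j)$. Let $D=P_1+\cdots+P_u$. By \cite[Proposition~2.2.10]{Sti}, $F$ has a canonical divisor $W$, with coefficient $-1$ at each $P_j$, such that the evaluations of $L(k_iP_\infty)$ and of $L(D+W-k_iP_\infty)$ at $P_1,\ldots,P_u$ are dual codes. So a word of $\cC_1\setminus\mathcal B$ has $c_{ij}=f'_i(P_j)$ for a nonzero tuple $f'$ with $f'_i\in L(D+W-k_iP_\infty)$. Let $Y$ be the zero divisor of $y$. Since $sk_i+im\ge k-s+1$, each $(f'_i)^sy^{-i}$ lies in $L(A)$, where
$$
A=s(D+W)+(s-1)Y-(k-s+1)P_\infty,\qquad\deg A=us+2\gamma-2-k .
$$
The support of $A$ avoids $P_1,\ldots,P_u$. Lemma~\ref{lem:rank} with $\epsilon=-1$ now gives a rank sum of at least $k+2-2\gamma\ge\rho$. The weight bound follows as before, with $\bm a$ and $\bm b$ exchanged and the primed and unprimed bases exchanged.

Finally, we compute the dimension. The first weight bound shows that $\ev$ is injective modulo $\mathcal A$ on the tuples that define $\cE_\ell$. Every $k\ge\ell-\kappa$ satisfies $k\ge2\gamma-1$, which implies $k_i\ge2\mathfrak g-1$ for all $i$. Since $\gcd(m,s)=1$, raising $k$ by one raises exactly one $k_i$ by one. By the Riemann--Roch theorem, $\dim\cE_{k+1}=\dim\cE_k+1$ for $\ell-\kappa\le k<\ell$. Thus $\dim\cC_2-\dim\cC_1^\perp=\kappa$.
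\end{proof}

For $F=\K(y)$ we have $\mathfrak g=0$, $m=1$ and $\gamma=0$. The $f_i$ are then ordinary polynomials, evaluated at $u$ distinct points of $\K^*$. Together with Theorem~\ref{thm:converse} below, this gives the following.

\begin{cor}\label{cor:exact}
For every integer $1\le\kappa\le u(r-1)$ and every prime power $q_0>\max\{u,2\}$, Construction~\ref{constr} gives an explicit $[[n,\kappa,\delta^*]]_q$ CSS code with locality $r$, where $q=q_0^{r-1}$.
\end{cor}

\vspace{0.2cm}
\paragraph*{\bf Size of the alphabet}
Curves with many points remove the dependence of $q$ on $n$, at a small cost in distance.

\begin{cor}\label{cor:small}
For every integer $1\le\kappa\le u(r-1)$ and every prime $p\ge5$, there is an $[[n,\kappa,\delta]]_q$ CSS code with locality $r$, where $q=p^{2(r-1)}$ and $\delta\ge\delta^*-O(n/p+r^2)$. The implied constant is absolute.
\end{cor}

\begin{proof}
For a prime $N\ne p$, the modular curve $X_0(N)$ over $\F_{p^2}$ has genus $\mathfrak g\le(N+1)/12$ and at least $(p-1)(N+1)/12$ rational points \cite[Chapter~4.1]{TV}. Take the least such $N$ with $(p-3)(N+1)/12\ge u+r$. By Bertrand's postulate, $\mathfrak g=O((u+r)/p+1)$. Fix a rational place $P_\infty$ and an integer $m\equiv1\pmod s$ with $2\mathfrak g<m\le2\mathfrak g+s$. The Riemann--Roch theorem provides $y$ with pole divisor $mP_\infty$. There are at least $u+r+2\mathfrak g\ge u+m+1$ rational places, so $u$ of them are neither zeros nor poles of $y$. Theorem~\ref{thm:constr} applies with $\gamma=O(n/p+r^2)$ whenever $\kappa\le us-2\gamma$. Otherwise $\delta^*\le2\gamma$, and any CSS subcode of $\CSS(\mathcal A^\perp,\mathcal B^\perp)$ of dimension $\kappa$ will do.
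\end{proof}

For fixed $r$, the largest $p$ with $p^{2(r-1)}\le n$ gives $q\le n$ and $\delta\ge\delta^*-O(n^{1-1/(2r-2)})$. In fact, the loss with $q\le n$ is $o(n)$ uniformly in $r$ and $\kappa$. For $r\le r':=\lfloor\sqrt{\log n}\rfloor$, the same choice of $p$ shows this. For larger $r$, use locality $r'$ and pad the length with at most $r'$ qudits in a fixed state. This costs $o(n)$, because $\delta^*=(n-\kappa)/2+O(n/r)$. If $\kappa$ is too large for locality $r'$, then $\delta^*=o(n)$ and the local checks over $\F_3$ suffice.

\vspace{0.2cm}
\paragraph*{\bf Comparison with the bound in \cite{SRT}}
Fix $r$ and a rate $0<R<\frac{r-1}{r+1}$, and let $\lambda=\frac12+\frac{r+1}{2(r-1)}R$. As $n$ grows,
\begin{equation}\label{eq:asym}
\frac{\delta^*}{n}\longrightarrow\frac{r}{r+1}(1-\lambda)=\frac{r}{2(r+1)}-\frac{r}{2(r-1)}R .
\end{equation}
The relative distance in \eqref{eq:SRT} tends to a strictly convex function of $\lambda$ that equals $1-\frac1p\le\frac r{r+1}$ at $\lambda=0$ and vanishes at $\lambda=1$. It is therefore strictly below \eqref{eq:asym} for all such $r$ and $R$. For $r=3$ and $R=1/4$, the two values are about $0.089$ and exactly $0.1875$.

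\begin{example}
{\rm Let $n=32$, $\kappa=6$ and $r=3$. For these parameters, \cite{SRT} obtains $\delta\ge5$ over $\F_{32}$. Here $u=8$, $s=2$ and $h=5$. Take $\K=\F_9$ and evaluate at the eight points of $\F_9^*$. The code $\cC_2=\cE_{10}$ uses pairs $(f_0,f_1)$ of polynomials of degrees at most $5$ and $4$, and $\cC_1^\perp=\cE_4$ uses degrees at most $2$ and $1$. The result is a $[[32,6,9]]_{81}$ code with locality $3$. By the next theorem, no CSS code with this length, dimension and locality has distance $10$, over any field.}
\end{example}

\section{Distance Bounds}\label{sec:bounds}
We now prove \eqref{eq:disjoint} with no assumption on how the recovery sets intersect.

\begin{theorem}\label{thm:converse}
Let $\mathscr C$ be an $[[n,\kappa,\delta]]_q$ code with locality $r$. Then $\kappa\le u(r-1)$. Moreover, $\delta\le\delta^*(n,\kappa,r)$ in each of the following cases:
\begin{enumerate}
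\item $\mathscr C$ is a CSS code;
\item $\kappa\ge2\delta$, which holds whenever $\kappa\ge n/2+1$;
\item $\kappa\ge(\sqrt2-1)n$, and $n$ is large enough in terms of $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The argument rests on two lemmas, which we prove afterwards. In both, $e<\delta$ is a positive integer and $t=\lceil e/r\rceil$, so that $K(e)=n-2e-2(u-t)$.

\begin{lemma}\label{lem:css}
If $\mathscr C$ is a CSS code and $e\ge2$, then $\kappa\le K(e)$.
\end{lemma}

\begin{lemma}\label{lem:general}
We always have $\kappa\le us$. If $2t\le u$ and $K(e)\ge2e\frac{u-t}{u-1}$, then $\kappa\le K(e)$.
\end{lemma}

Suppose that $\delta>\delta^*$, and take $e=\delta^*\ge2$. By \eqref{eq:Kstar}, the inequality $\kappa\le K(e)$ would be a contradiction. In the first case it is given by Lemma~\ref{lem:css}.

In the second case, \eqref{eq:Kstar} yields $K(e)\ge2\delta-2\ge2e$, so Lemma~\ref{lem:general} applies if $2t\le u$. If $u<2t$, then $e-t\ge(t-1)s$ gives $K(e)\le s$. This forces $e\le s/2$, and hence $t=u=1$. Then $K(e)=n-2e$, and the quantum Singleton bound applies. That bound also shows that $\kappa\ge n/2+1$ implies $\kappa\ge2\delta$.

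In the third case, put $\tau=t/u$. We have $K(e)=(1-2\tau)\frac{r-1}{r+1}n+O(r)$ and $K(e)\ge(\sqrt2-1)n-2$. For large $n$ it follows that $1-2\tau\ge\sqrt2-1$, and so $2\tau(1-\tau)\le\sqrt2-1$. Consequently, for large $n$,
$$
2e\,\frac{u-t}{u-1}\le(\sqrt2-1)\,n\cdot\frac{r}{r+1}\cdot\frac{u}{u-1}\le K(e),
$$
and Lemma~\ref{lem:general} applies again.
\end{proof}

\subsection{CSS Codes}
We need a partial converse to Proposition~\ref{prop:css}, proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $\CSS(\cC_1,\cC_2)$ have locality $r$, and let $i\in\{1,2\}$. If some word of $\cC_i^\perp$ is nonzero at position $j$, then so is some word of $\cC_i^\perp$ of weight at most $r+1$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem:css}:}
Write $\cD_i=\cC_i^\perp$, so that $n-\kappa=\dim\cD_1+\dim\cD_2$. We compare the dimension/length profiles \cite{Forney}
$$\sigma_i(m)=\max_{|A|=m}\dim\cD_i(A),\qquad 0\le m\le n .$$
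Both $\sigma_i(m)$ and $m-\sigma_i(m)$ grow in steps of $0$ or $1$. Furthermore,
\begin{equation}\label{eq:growth}
\sigma_i(m')\ge\sigma_i(m)+\left\lfloor\frac{m'-m}{r+1}\right\rfloor\qquad\text{if } m\le m'\text{ and }\sigma_i(m')<\dim\cD_i .
\end{equation}
Indeed, a set $A$ of size at most $m'$ then misses a position at which $\cD_i$ is not identically zero. By Lemma~\ref{lem:local}, we can raise $\dim\cD_i(A)$ by adding at most $r+1$ positions, and repeating this step gives \eqref{eq:growth}.

Call a pair $(m_1,m_2)$ admissible if $m_i-\sigma_i(m_i)\le e$ for $i=1,2$. We claim that every admissible pair satisfies
\begin{equation}\label{eq:star}
\begin{aligned}
\dim\cD_1&\ge m_2-\sigma_2(m_2)+\sigma_1(n-m_2),\\
\dim\cD_2&\ge m_1-\sigma_1(m_1)+\sigma_2(n-m_1).
\end{aligned}
\end{equation}
By symmetry, consider the first inequality. Let $E$ be the complement of a set attaining $\sigma_1(n-m_2)$. By \eqref{eq:short}, we must show that $\dim\cC_1(E)\le\sigma_2(m_2)$. If this fails, then $\cC_1(E)$ has a systematic basis of words of weight at most $m_2-\sigma_2(m_2)\le e<\delta$. All these words lie in $\cD_2$, so $\dim\cD_2(E)>\sigma_2(m_2)$, which is impossible. This proves \eqref{eq:star}. Adding the two inequalities, we get
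\begin{equation}\label{eq:sum}
n-\kappa\ge m_1+m_2+\big(\sigma_1(n-m_2)-\sigma_1(m_1)\big)+\big(\sigma_2(n-m_1)-\sigma_2(m_2)\big).
\end{equation}

Since $\kappa>0$, no admissible pair has $m_1+m_2=n$. Lowering an entry preserves admissibility, so every admissible pair has $m_1+m_2<n$. Now take $m_1$ and $m_2$ as large as possible. Then $m_i-\sigma_i(m_i)=e$, and \eqref{eq:star} gives
\begin{equation}\label{eq:room}
\sigma_1(n-m_2)<\dim\cD_1,\qquad\sigma_2(n-m_1)<\dim\cD_2 .
\end{equation}
Thus \eqref{eq:growth} may be used up to these sizes. In particular $m_i-e=\sigma_i(m_i)\ge\lfloor m_i/(r+1)\rfloor$. This rearranges to $e\le r(m_i-e+1)$, that is, $m_i\ge e+t-1$.

\vspace{0.2cm}
\paragraph*{\bf Case 1} Suppose that $m_1+m_2<2(e+t)$. Then $m_i\le e+t\le t(r+1)$ for both $i$. By \eqref{eq:growth}, both $\sigma_1(n-m_2)$ and $\sigma_2(n-m_1)$ are at least $u-t$, and \eqref{eq:star} gives $n-\kappa\ge2e+2(u-t)$.

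\vspace{0.2cm}
\paragraph*{\bf Case 2} Suppose that $m_1+m_2\ge2(e+t)$. If the sum is odd, lower $m_1$ by one. The pair stays admissible, and \eqref{eq:room} still holds because $m_1-\sigma_1(m_1)\ge e-1\ge1$. Now $m_1+m_2=2(e+t+j)$ for an integer $j\ge0$, and $n-m_1-m_2\ge(r+1)(u-2t-j)$. By \eqref{eq:growth} and \eqref{eq:sum},
$$n-\kappa\ge2(e+t+j)+2(u-2t-j)=2e+2(u-t).$$
In both cases, $\kappa\le K(e)$. \hfill$\square$

\subsection{General Codes}
Purify the maximally mixed code state by a reference system. Let $H(A)$ be the entropy, to base $q$, of the qudits in $A$, and let $H(B|A)=H(A\cup B)-H(A)$. Recall that $H(i|A)\le H(i)\le1$ for $i\notin A$. The following facts are proved in Appendix~\ref{app:entropy}. The second is the basis of the entropic proof of the quantum Singleton bound \cite{CC}.

\begin{lemma}\label{lem:entropy}
(a) If $I_i\subseteq A\subseteq[n]\setminus\{i\}$, then $H(i|A)\le-H(i)$.

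(b) If $E,E',M$ partition $[n]$ and $|E|,|E'|<\delta$, then $2\kappa=H(M|E)+H(M|E')$.
\end{lemma}

We select recovery groups greedily, as in \cite{Gopalan,GG}, and look for two erasure sets that each meet only $t$ of them. Overlaps between the groups work against this, but they also leave some qudits uncovered, and these make up for the loss.

\vspace{0.2cm}
\noindent{\bf Proof of Lemma~\ref{lem:general}:}
For $j=1,\ldots,u$, let $p_j$ be a qudit of largest entropy outside $\Gamma_1\cup\cdots\cup\Gamma_{j-1}$, and let $\Gamma_j=I_{p_j}\cup\{p_j\}$. Call the $p_j$ pivots, and let $X$ be the set of the other $ur$ qudits. For $x\in X$, let $\mu(x)$ count the groups $\Gamma_j$ that contain $x$. Put $X_0=\{x\in X:\mu(x)=0\}$ and $n_0=|X_0|$. Each group has at most $r$ elements in $X$, so
\begin{equation}\label{eq:overlap}
\sum_{x\in X\setminus X_0}(\mu(x)-1)\le ur-(ur-n_0)=n_0 .
\end{equation}
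Call $j$ poor if $p_j$ is the only element of $\Gamma_j$ outside the earlier groups. The remaining groups cover $X\setminus X_0$, so at most $n_0/r$ indices are poor.

Choose disjoint sets $J,J'\subseteq[u]$ of size $t$ uniformly at random, and let $J_0=[u]\setminus(J\cup J')$. Let $V_J$ consist of those $x\in X\setminus X_0$ that belong only to groups indexed by $J$, and define $V_{J'}$ likewise. Put $\lambda=\frac{u-t}{u-1}$. Fixing one group that contains $x$ and taking a union bound over the others, we find $\Pr[x\in V_J]\ge\frac tu\big(1-\lambda(\mu(x)-1)\big)$. With \eqref{eq:overlap}, this gives
$$\mathbb E\big[tr-|V_J|\big]\le\frac tu(1+\lambda)n_0 .$$
Both $e$ and $|V_J|$ are at most $tr$, so $(e-|V_J|)^+\le\frac{e}{tr}(tr-|V_J|)$. Hence the quantity
$$
T=(e-|V_J|)^++(e-|V_{J'}|)^++|\{j\in J_0:j\text{ is poor}\}|
$$
satisfies
$$
\mathbb E[T]\le\frac{n_0}{ur}\big(2e(1+\lambda)+u-2t\big)=\frac{n_0}{ur}\big(ur+2e\lambda-K(e)\big)\le n_0 .
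$$

Fix $J$ and $J'$ with $T\le n_0$. We can then choose disjoint sets $E\subseteq V_J\cup X_0$ and $E'\subseteq V_{J'}\cup X_0$ of size $e$, and still assign a distinct unused qudit $c_j\in X_0$ to each poor $j\in J_0$. For every other $j\in J_0$, let $c_j\ne p_j$ be an element of $\Gamma_j$ outside the earlier groups. Put $M=[n]\setminus(E\cup E')$. The $c_j$ are distinct elements of $M\cap X$. Each was a candidate when $p_j$ was selected, so $H(c_j)\le H(p_j)$.

Expand $H(M|E')$ by the chain rule, taking first the qudits of $M\cap X$ and then $p_1,\ldots,p_u$. For $j\notin J$, the group $\Gamma_j$ avoids $E$ and all later pivots, so Lemma~\ref{lem:entropy}(a) applies to $p_j$. Therefore
$$
H(M|E')\le\sum_{x\in M\cap X}H(x)+\sum_{j\in J}H(p_j)-\sum_{j\notin J}H(p_j).
$$
The same bound holds for $H(M|E)$ with $J'$ in place of $J$. Averaging the two and using Lemma~\ref{lem:entropy}(b), we obtain
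$$
\kappa\le\sum_{x\in M\cap X}H(x)-\sum_{j\in J_0}H(p_j)\le|M\cap X|-|J_0|=(ur-2e)-(u-2t)=K(e),
$$
where the second inequality cancels each $H(c_j)$ against $H(p_j)$.

For the first claim of the lemma, take $J,J',E,E'$ empty. At most $n_0$ indices are poor, so the $c_j$ can be chosen, and the last display becomes $\kappa\le ur-u$. \hfill$\square$

\section{Larger Distance from Expander Graphs}\label{sec:expander}
In this section, we show that the bound $\delta\le\delta^*$ fails for general codes at low rates. Note that the limit in \eqref{eq:asym} is at most $\frac{1-R}2-\frac1{2(r+1)}$.

\subsection{Folded CSS Codes}
Let $\F$ be a finite field with $|\F|>2^{n+1}$. Take a CSS code of dimension $k$ over $\F$, and distribute its coordinates among $n$ positions, at most $w$ to each. After padding with qudits in a fixed state, this is a stabilizer code of length $n$ and dimension $k/w$ over an alphabet of size $|\F|^w$. We call it a folded CSS code of $\F$-dimension $k$. For a set $E$ of positions, identified with the coordinates that it holds, define the \emph{score}
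$$
\Phi(E)=k-2\max\big\{\dim\big(\cC_1(E)/\cC_2^\perp(E)\big),\ \dim\big(\cC_2(E)/\cC_1^\perp(E)\big)\big\}.
$$
Then $-k\le\Phi(E)\le k$, and the erasure of $E$ is correctable exactly when $\Phi(E)=k$. The score of a direct sum of codes on the same positions is at least the sum of their scores. The next lemma is a standard random coding argument, given in Appendix~\ref{app:subcode}. Note that a subcode inherits all recovery sets.

\begin{lemma}\label{lem:subcode}
For every integer $0<k'\le k$, there is a folded CSS subcode of $\F$-dimension $k'$ that corrects every set $E$ with $\Phi(E)\ge k'$.
\end{lemma}

We use two local codes of length $b\le n$. For $1\le a\le b-2$, let $\mathcal P_{b,a}$ be the CSS code in which $\cC_1$ is a Reed--Solomon code of dimension $a+1$ and $\cC_2^\perp$ consists of the constant words. All four classical codes involved are MDS. So for $|E|=j$, the two quotients above have dimensions
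$$\min\{(j-b+a+1)^+,a\}\quad\text{and}\quad\min\{(j-1)^+,a\}.$$
In particular, one erasure is correctable. Let $\mathcal P_b=\mathcal P_{b,b-2}$. Let $\mathcal R_{b,a}$ be the direct sum of $\mathcal P_{b,a}$ and the same code with $\cC_1$ and $\cC_2$ exchanged; it has two coordinates per position. Their scores satisfy
\begin{equation}\label{eq:scores}
\Phi_{\mathcal P_b}(E)\ge b-2j-2\cdot\mathbf 1_{j=0},\qquad
\Phi_{\mathcal R_{b,a}}(E)\ge2a\,(\mathbf 1_{j=0}-\mathbf 1_{j\ge b-a}).
\end{equation}
Thus $\mathcal P_b$ loses score on a block with no erasures, and $\mathcal R_{b,a}$ moves part of that loss to blocks that are almost entirely erased. On an expander, these two kinds of blocks cannot both be common.

By Friedman's theorem \cite{Friedman}, for $b\ge3$ and all large even $v$ there is a simple $b$-regular graph on $v$ vertices whose nontrivial eigenvalues are at most $2\sqrt b$ in absolute value. In such a graph, let $Z$ be a set of $\alpha v$ vertices, and let $\nu_Z(x)$ be the fraction of the neighbors of $x$ that lie in $Z$. The eigenvalue bound gives the following form of the expander mixing lemma:
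\begin{equation}\label{eq:mix}
\sum_x(\nu_Z(x)-\alpha)^2\le\frac4b\,\alpha(1-\alpha)v\le\frac vb .
\end{equation}
By the Cauchy--Schwarz inequality, the fraction of edges with both ends in $Z$ is then
\begin{equation}\label{eq:inside}
\frac1v\sum_{x\in Z}\nu_Z(x)\le\alpha^2+b^{-1/2}.
\end{equation}

\subsection{Codes of Constant Rate}
\begin{theorem}\label{thm:beat}
There is an $r_0$ such that, for all $r\ge r_0$ and $0<R\le1/100$, there are stabilizer codes with locality $r$ and arbitrarily large length $n$ divisible by $r+1$ that satisfy
$$\kappa=\lceil Rn\rceil,\qquad\delta\ge\left(\frac{1-R}2-\frac{0.49}{r}\right)n .$$
For these codes, $\delta-\delta^*$ grows linearly with $n$.
\end{theorem}

\begin{proof}
Let $a=\lfloor r/20\rfloor$ and $b=10a$. Take a graph as above, with $v$ a large multiple of $2(r+1)$, and let the positions be its $n=bv/2$ edges. On the $b$ edges at each vertex, place $3a$ copies of $\mathcal P_b$ and one copy of $\mathcal R_{b,a}$. The direct sum has $w=6a+4$ coordinates per position. An edge is recoverable from the $2(b-1)\le r$ edges that meet it.

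Let $e=\lfloor(\frac{1-R}2-\frac{0.49}r)n\rfloor$. For large $r$ and $n$, we have $0.4945n\le e\le n/2$. Consider any set $E$ of $e$ edges. Let $Z$ be the set of vertices that meet no edge of $E$, and $O$ the set of vertices that meet at least $0.9b$ of them. Write $|Z|=\alpha v$ and $|O|=\beta v$. Summing \eqref{eq:scores} over the vertices and using $2av=0.4n$, we get
\begin{equation}\label{eq:total}
\Phi(E)\ge3a(2n-4e-2\alpha v)+2a(\alpha-\beta)v=6a(n-2e)-0.4(2\alpha+\beta)n .
\end{equation}

We now bound $2\alpha+\beta$ for large $r$. All edges of $E$ avoid $Z$, so \eqref{eq:inside} gives $0.4945\le(1-\alpha)^2+b^{-1/2}$, and hence $\alpha\le0.3$. Counting the edges of $E$ at $O$ and using \eqref{eq:inside} again gives $1.8\beta-\beta^2-b^{-1/2}\le1/2$, and hence $\beta\le0.35$. If $\alpha\le0.12$, it follows that $2\alpha+\beta\le0.59$. Suppose instead that $\alpha>0.12$. Every $x\in O$ has $\nu_Z(x)\le0.1$, so \eqref{eq:mix} yields $\beta\le2500/b\le0.01$. In either case $2\alpha+\beta\le0.61$.

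Since $n-2e\le0.011n$, inequality \eqref{eq:total} gives $\Phi(E)\ge w(n-2e)-0.288n$. Also, $n-2e\ge(R+0.98/r)n$ and $w\ge0.3r-2$. For large $r$ and $n$, we conclude that
$$\Phi(E)\ge wRn+0.002n\ge w\lceil Rn\rceil .$$
Lemma~\ref{lem:subcode} with $k'=w\lceil Rn\rceil$ gives a subcode that corrects any $e$ erasures.
\end{proof}

\subsection{The Largest Relative Distance}
By \eqref{eq:GG}, every qLRC has $\delta\le(\frac12-\frac1{4r+2})n+O(1)$. For CSS codes, Theorem~\ref{thm:converse} lowers the coefficient to $\frac12-\frac1{2r+2}$. The next theorem shows that, for general codes, the former coefficient is correct up to $o(1/r)$.

\begin{theorem}\label{thm:zero}
For every $\varepsilon>0$ and all large enough $r$, there is an infinite family of stabilizer codes with locality $r$, rate bounded away from zero, and $\delta\ge\left(\frac12-\frac{1+\varepsilon}{4r}\right)n$.
\end{theorem}

\begin{proof}
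Fix an integer $c\ge6$, and let $b=\lfloor r/(c+1)\rfloor$, where $r$ is so large that $b\ge4c^4$. Take a $b$-regular graph as above, with $v$ a large multiple of $4c(r+1)$. The positions are the $n=cbv$ triples $(x,x',i)$ in which $x$ and $x'$ are adjacent and $i\in[c]$. Fixing $x$ gives a large block, of size $cb$. Fixing $(x',i)$ gives a small block, of size $b$. Let $\mathscr C_1$ consist of a copy of $\mathcal P_{cb}$ on each large block, and let $\mathscr C_2$ consist of a copy of $\mathcal P_b\oplus\mathcal R_{b,1}$ on each small block. Their direct sum has four coordinates per position and locality $cb+b-2\le r$.

Define the integer $e$ by $n-2e=(\frac12+\frac3c)v$. For a set $E$ of $e$ positions, let $Z$ be the set of vertices whose large block avoids $E$, and let $o$ count the small blocks with at most one position outside $E$. By \eqref{eq:scores},
$$\Phi_{\mathscr C_1}(E)\ge n-2e-2|Z|,\qquad\Phi_{\mathscr C_2}(E)\ge n-2e-2o .$$
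A small block $(x',i)$ counted by $o$ has $\nu_Z(x')\le1/b\le1/(2c)$. If $|Z|\ge v/c$, then \eqref{eq:mix} gives $o\le4c^3v/b\le v/c$, and so $\Phi_{\mathscr C_2}(E)\ge v/2$. By Lemma~\ref{lem:subcode}, $\mathscr C_2$ has a subcode $\mathscr C_2'$ of $\F$-dimension $v/2$ that corrects all such sets $E$. The score of $\mathscr C'_2$ is $v/2$ on these sets and at least $-v/2$ on all others.

Now consider $\mathscr C_1\oplus\mathscr C_2'$. We always have $2|Z|\le2(n-e)/(cb)\le v+v/c$. If $|Z|\ge v/c$, the score is at least $(n-2e)-(v+v/c)+v/2=2v/c$. If $|Z|<v/c$, it is at least $(n-2e)-2v/c-v/2=v/c$. A second application of Lemma~\ref{lem:subcode} gives a code with $\kappa=v/(4c)\ge n/(4cr)$ and
$$\delta>e=\left(\frac12-\frac{1+6/c}{4cb}\right)n .$$
Since $cb/r\to c/(c+1)$ as $r$ grows, it remains to take $c$ large in terms of $\varepsilon$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}
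For lengths divisible by $r+1$, we showed that $\delta^*$ is the optimal distance of CSS qLRCs at every rate, and of arbitrary long qLRCs at every rate from $\sqrt2-1$ upward. For large $r$, it is not optimal among arbitrary codes at rates up to $1/100$. We have not located the transition between these rates, nor determined the optimal tradeoff below it.

The codes of Section~\ref{sec:expander} are not explicit and have exponentially large alphabets. They also use the fact that, in Definition~\ref{def:qlrc}, a recovery group need only recover one of its members. We do not know whether $\delta^*$ can be exceeded under the stronger definition used in \cite{MS,LLLL}, where a group must recover each of its members. It is also open whether $\delta^*$ can always be attained exactly with an alphabet of size $O(n)$.

\appendix

\subsection{Proof of Lemma~\ref{lem:rank}}\label{app:rank}
Put $z=y^\epsilon$ and $\beta_j=\alpha_j^\epsilon$, so that $N_s(\beta_j)=z(P_j)$. The hypothesis implies that no $f_i$ has a pole at any $P_j$. Let $\pi$ be the automorphism of $F\F_q$ that fixes $F$ and raises constants to the power $q_0$. It preserves $L(A)$ and the valuation at $P_\infty$, and $(\pi f_i)(P_j)=f_i(P_j)^{q_0}$. Define an $s\times s$ matrix $M$ by
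$$M_{k,\,(k+i)\bmod s}=\pi^k(f_i)\,z^{\lfloor(k+i)/s\rfloor},\qquad 0\le k,i<s .$$

A term $T$ of $\det M$ corresponds to a permutation $k\mapsto(k+i_k)\bmod s$. For such a permutation, $\sum_k\lfloor(k+i_k)/s\rfloor=\frac1s\sum_ki_k$. Hence
$$T^s=\pm\prod_{k=0}^{s-1}\pi^k\big(f_{i_k}^sz^{i_k}\big)\in L(sA),$$
so $T\in L(A)$, and therefore $\det M\in L(A)$. Since $\gcd(m,s)=1$, the nonzero functions $f_i^sz^i$ have distinct valuations at $P_\infty$. Let $i^*$ give the smallest one. The term with $i_k=i^*$ for all $k$ has smaller valuation than every other term, so $\det M\ne0$.

For $x\in\F_q$ and $l\ge0$, let $\xi_l(x)=N_l(\beta_j)x^{q_0^l}$. From $N_{k+i}(\beta_j)=N_k(\beta_j)N_i(\beta_j)^{q_0^k}$ we get $\xi_{l+s}(x)=z(P_j)\xi_l(x)$, and then
$$\sum_{l=0}^{s-1}M_{k,l}(P_j)\,\xi_l(x)=\sum_{i=0}^{s-1}f_i(P_j)^{q_0^k}\xi_{k+i}(x)=N_k(\beta_j)\,\phi_j(x)^{q_0^k}.$$
Thus $x\mapsto(\xi_0(x),\ldots,\xi_{s-1}(x))$ maps $\ker\phi_j$ into $\ker M(P_j)$. It takes $\K$-independent elements to $\F_q$-independent vectors, because the matrix $(\theta_l^{q_0^i})$ is invertible. So $M(P_j)$ has corank at least $s-\rank\phi_j$, and $\det M$ vanishes at $P_j$ to at least that order. A nonzero element of $L(A)$ has at most $\deg A$ zeros outside the support of $A$, counted with multiplicity. Hence $\sum_j(s-\rank\phi_j)\le\deg A$.

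\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}
By symmetry, let $i=1$, and let $\cC_1^\perp$ label the $Z$-type stabilizers. Put $\Gamma=I_j\cup\{j\}$, and suppose that every word of $\cC_1^\perp(\Gamma)$ vanishes at $j$. The dual of $\cC_1^\perp(\Gamma)$ in $\F_q^\Gamma$ is the restriction of $\cC_1$ to $\Gamma$. So some $\bm c\in\cC_1$ has $c_j=1$ and vanishes on $I_j$. The Pauli operator $X(\bm c)$ preserves the code, and it factors as $X_jU$, where $U$ acts outside $\Gamma$.

For a code state $|\psi\rangle$, the states $X_jU|\psi\rangle$ and $U|\psi\rangle$ agree once qudit $j$ is erased. On this common input, the recovery channel returns $X_jU|\psi\rangle$, because that is a code state. It also returns $U|\psi\rangle$, because it commutes with $U$. Hence $X_j|\psi\rangle$ is proportional to $|\psi\rangle$, and $X_j$ commutes with every stabilizer. This means that all words of $\cC_1^\perp$ vanish at $j$, contrary to the hypothesis.

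\subsection{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}
For (a), let $O$ consist of the reference system and the qudits outside $I_i\cup\{i\}$. By linearity, the recovery channel restores the purified state, and it does not act on $O$. By data processing, the mutual information between $O$ and $I_i\cup\{i\}$ is at most that between $O$ and $I_i$. The total state is pure, so this reads
$$H(I_i\cup\{i\})\le H(I_i)-H(O\cup I_i)=H(I_i)-H(i).$$
Strong subadditivity now gives $H(i|A)\le H(i|I_i)\le-H(i)$.

For (b), a correctable set is uncorrelated with the reference system, whose entropy is $\kappa$. By purity, $H(E\cup M)=\kappa+H(E')$ and $H(E'\cup M)=\kappa+H(E)$. Adding these identities proves the claim.

\subsection{Proof of Lemma~\ref{lem:subcode}}\label{app:subcode}
The spaces $\cC_1/\cC_2^\perp$ and $\cC_2/\cC_1^\perp$ are dual under the inner product, so we identify both with $\F^k$. Let $d=\lfloor(k-k')/2\rfloor$. Choose a uniformly random pair of subspaces $V\subset V'\subseteq\F^k$ of dimensions $d$ and $d+k'$. Let $\cC_1'$ be the preimage of $V'$ in $\cC_1$, and let $\cC_2'$ be the preimage of $V^\perp$ in $\cC_2$. Then $\CSS(\cC_1',\cC_2')$ is a subcode of $\F$-dimension $k'$.

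If $\Phi(E)\ge k'$, the images of $\cC_1(E)$ and $\cC_2(E)$ in $\F^k$ have dimension at most $d$. The subcode corrects $E$ if these images meet $V'$ and $V^\perp$, respectively, only in zero. Each of $V'$ and $V^\perp$ is uniformly distributed and has codimension at least $d$, so it contains a given line with probability at most $|\F|^{-d}$. Each of the two conditions therefore fails with probability less than $1/(|\F|-1)\le2^{-n-1}$. There are at most $2^n$ sets $E$, so some pair $(V,V')$ works for all of them.

\end{document}
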